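# Existential counting modal logic in single exponential time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipczuk proved that the solutions of a fixed formula of Existential Counting Modal Logic (ECML) can be counted in time $c^t|G|^{O(1)}$, given a tree decomposition of $G$ of width $t$. We give a short, self-contained proof. Averaging over roots of unity expresses each counting condition of the logic through a few exponentials, and an exponential of a count splits into one factor per edge. The formula thus becomes an ordinary spin system on $G$, which is evaluated by eliminating vertices one by one. Pilipczuk's extension by connectivity requirements follows without a second dynamic program.

## 1 Introduction

Treewidth owes much of its algorithmic role to Courcelle's theorem [4], by which every property definable in monadic second-order logic can be tested in linear time on graphs of bounded treewidth. The dependence on the width $t$ that comes with this theorem is enormous, whereas handmade algorithms for Vertex Cover, Dominating Set and many other problems run in time $c^t|G|^{O(1)}$. Pilipczuk [11] explained most of these algorithms at once. He defined the logic ECML and showed that each of its formulas can be checked, and its solutions counted, within this bound. Using the Cut&Count technique of Cygan et al. [5], he also gave a randomized algorithm for an extension with connectivity requirements.

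The proof in [11] is a dynamic program over a nice tree decomposition. Each vertex of a bag stores a *prediction* of which subformulas hold at it, and a *history* that counts the relevant neighbours seen so far. One defines partial solutions whose semantics mixes predicted and actual truth values, and then gives recurrences for five types of bags, including a convolution of histories at joins. For connectivity, the construction is repeated with larger states.

Later work also carries counting information through a decomposition. Yin and Zhang [13] evaluate Holant problems with regular constraints in single exponential time, using separator decompositions and equivalence classes of partial inputs. Bergougnoux, Dreier and Jaffke [2] treat a related logic on more general decompositions. The work closest to ours is by Bergougnoux, Chekan and Stamoulis [1], who study a logic essentially equivalent to ECML on graphs of small treedepth. Their recursion over partial solutions handles periods by the Fourier transform, and thresholds by inclusion–exclusion over copies of vertices together with a global count.

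Is it necessary to carry the counters through the decomposition at all?

**Our contribution.** We show that it is not. One identity (Lemma 4) removes the counters from the formula before the decomposition is consulted. What remains is a sum of products of vertex and edge weights, as in counting colourings, and a ten-line textbook argument evaluates it (Lemma 2). This proves the main theorem of [11] in full, including counting, directed graphs and fixed sets. It uses no histories, partial solutions, nice decompositions or convolutions.

The ingredients have earlier sources. We keep the guessing of truth values from [11]. Vertex elimination is classical [7]. Freedman, Lovász and Schrijver [8] turn flows into a spin system by the same kind of expansion over characters. Our auxiliary variable $z$ corresponds to the filter on the total sum that turns cyclic into ordinary convolution [6, 12], and letting it tend to zero is the idea behind border rank [3]. Limits of this kind are also known for perfect matchings in the theory of graph homomorphisms (see [9]). To our knowledge, the resulting reduction from ECML to a spin system has not appeared before.

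**Outline.** Section 2 fixes notation and evaluates spin systems. Section 3 recalls the logic and proves the identity. Section 4 proves the main theorem, and Section 5 derives the connectivity extension. Section 6 contains concluding remarks.

## 2 Preliminaries and notation

### 2.1 Notation

Graphs $G=(V,E)$ are finite and loopless, and may be directed. Arcs are also called edges, and $|G|=|V|+|E|$. For $Q\subseteq V$, the graph $G[Q]$ is the induced subgraph. For $Q\subseteq E$, it consists of the edges in $Q$ and their endpoints. In both cases $\mathtt{cc}(Q)$ is its number of components, ignoring directions. The bracket $[C]$ is $1$ if the condition $C$ holds and $0$ otherwise. The set $\mathbb N$ contains $0$.

### 2.2 Treewidth and spin systems

**Definition 1.** A *tree decomposition* of $G$ is a tree whose nodes carry subsets of $V$, called *bags*, such that the two ends of each edge share a bag and the bags containing any given vertex form a nonempty subtree. Its *width* is the maximum size of a bag minus one.

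As usual, input decompositions have size polynomial in $|G|$. A *spin system* on $G$ consists of a finite set $D$ of *spins*, a commutative ring $R$, and functions $a_v\colon D\to R$ for $v\in V$ and $b_e\colon D^2\to R$ for $e\in E$. Its *partition function* is

$$Z=\sum_{s\in D^V}\ \prod_{v\in V}a_v(s_v)\prod_{e=uv\in E}b_e(s_u,s_v).\tag{1}$$

The next lemma is well known [7]. It is the only place where we use treewidth.

**Lemma 2.** *Given a tree decomposition of width $t$, one can compute $Z$ with $O(|D|^{t+1}|G|)$ additions and multiplications in $R$. Each intermediate value is a sum of at most $|D|^{|V|}$ products, each of at most $|G|$ values of the functions $a_v,b_e$.*

*Proof.* Keep a list of *tables*, that is, functions of the spins of a set of vertices contained in some bag. Initially these are the $a_v$ and $b_e$. Throughout, $Z$ is the product of the tables, summed over the spins of the remaining vertices.

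Delete leaf bags that are contained in their neighbour, as long as there are any. If vertices remain, some vertex $v$ now lies in just one bag $B$: take a vertex of a leaf bag that its neighbour lacks, or any vertex if only one bag is left. All tables involving $v$ involve only vertices of $B$. Replace them by their product summed over $s_v$, which is a table on $B\setminus\{v\}$, and delete $v$. By distributivity the invariant is preserved. Repeat until no vertex is left, and multiply the remaining constants.

At most $|G|+|V|$ tables ever appear, and each is used once, at a cost of $O(|D|^{t+1})$ operations. Each intermediate value sums, over assignments to some eliminated vertices, products of entries of distinct initial tables. ∎

## 3 The model of logic

We recall the definitions of [11], starting with the sets that may be used for counting.

**Definition 3.** A set $S\subseteq\mathbb N$ is *finitely recognizable* if it is the preimage of a subset of a finite monoid under a homomorphism $\alpha$ from $(\mathbb N,+)$.

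By the pigeonhole principle, $\alpha(n_0)=\alpha(n_1)$ for some $n_0<n_1$. Hence every positive multiple $m$ of $n_1-n_0$ with $m\ge n_0$ satisfies

$$n\in S\iff n+m\in S\qquad\text{for all }n\ge m.\tag{2}$$

In particular, a single $m$ serves any finite family of such sets and their complements. Given $m$, let $\mathbb F$ be the field generated over $\mathbb Q$ by the $m$-th roots of unity, let $z$ be an indeterminate, and put

$$\Lambda=\{\omega,\ z\omega\ :\ \omega^m=1\},\qquad |\Lambda|=2m.$$

**Lemma 4.** *If $S$ satisfies (2), then there are coefficients $\gamma_S(\lambda)\in\mathbb F[z,z^{-1}]$ such that, for every $n\in\mathbb N$,*

$$\sum_{\lambda\in\Lambda}\gamma_S(\lambda)\,\lambda^n$$

*is a polynomial in $z$ with constant term $[n\in S]$. Each $\gamma_S(\lambda)$ is a sum of at most $m$ terms $\pm\lambda^{-r}/m$ with $0\le r<m$.*

*Proof.* Let $0\le r<m$, and let $\equiv$ denote congruence modulo $m$. Then

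$$\frac1m\sum_{\omega^m=1}\omega^{\,n-r}=[n\equiv r],\qquad \frac1m\sum_{\omega^m=1}(z\omega)^{n-r}=[n\equiv r]\,z^{\,n-r}.$$

Since $n\equiv r$ forces $n\ge r$, the second expression is a polynomial in $z$, and its constant term is $[n=r]$. By (2),

$$[n\in S]=\sum_{r=0}^{m-1}[r+m\in S]\,[n\equiv r]\ +\ \sum_{r=0}^{m-1}\bigl([r\in S]-[r+m\in S]\bigr)\,[n=r].$$

Substitute the two averages for $[n\equiv r]$ and $[n=r]$, respectively. ∎

### 3.1 The inner logic

The *vertex atoms* are names of vertex sets. The *edge atoms* are names of edge sets and, for directed graphs, $\downarrow$ and $\uparrow$. Formulas are built from atoms by Boolean connectives and modalities $\Diamond^S$, with $S$ finitely recognizable.

A formula is evaluated at a pair $(w,e)$, where $w$ is a vertex entered along an edge $e$. Names of vertex sets test $w$ for membership, and names of edge sets test $e$. The atoms $\downarrow$ and $\uparrow$ say that $e$ points to $w$ and away from $w$, respectively. The formula $\Diamond^S\chi$ holds at $v$, however $v$ was entered, if

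$$\bigl|\{e : e\text{ joins }v\text{ to some }w\text{, and }\chi\text{ holds at }(w,e)\}\bigr|\in S.$$

Arcs in both directions are counted, each separately, as in the algorithm of [11]. We abbreviate $\neg\Diamond^S\neg$ to $\Box^S$, and omit $S$ when $S=\mathbb N\setminus\{0\}$.

### 3.2 The outer logic

An *instance* $I$ consists of a graph $G$, tuples of *fixed* vertex sets and edge sets, and a tuple $\overline k$ of integers. An ECML formula has the form

$$\varphi=\exists_{X_1,\dots,X_p\subseteq V}\ \exists_{Y_1,\dots,Y_q\subseteq E}\ \bigl(\phi\ \wedge\ \psi\text{ holds at every vertex}\bigr).$$

Here $\psi$ is an inner formula over the fixed and quantified sets, with edge atoms only under modalities. The formula $\phi$ is a quantifier-free arithmetic formula in $\overline k$, $|V|$, $|E|$ and the cardinalities of the fixed and quantified sets. A class $\mathcal K$ of instances is *expressible* in ECML if it consists of the instances satisfying some such $\varphi$. The formula is fixed, so constants may depend on it. As in [11], evaluating $\phi$ is taken to cost time polynomial in $|G|$.

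**Example 5.** The condition $\Diamond^{\{1\}}Y$ at every vertex says that $Y$ is a perfect matching. The bracket $[n=1]$ is the constant term of $\bigl(z^n-(-z)^n\bigr)/2z$. Substitute this at every vertex, with $n$ its degree in $Y$, and sum over $Y$. The number of perfect matchings is then the constant term of

$$\sum_{s\in\{-1,1\}^V}\ \prod_{v\in V}\frac{s_v}{2z}\ \prod_{uv\in E}\bigl(1+z^2s_us_v\bigr),$$

which has the form (1). The next section does the same for an arbitrary formula.

## 4 Tractability of problems expressible in ECML

> **$\mathcal K$-Recognition**
> **Input:** an instance $I$.
> **Question:** is $I$ a member of $\mathcal K$?

**Theorem 6** (Pilipczuk [11, Section 4]). *Let an ECML formula $\varphi$ define $\mathcal K$. There is a constant $c$ such that, given $I$ and a width-$t$ tree decomposition of its graph $G$, one can solve $\mathcal K$-Recognition and count the tuples $(\overline X,\overline Y)$ witnessing $\varphi$ in time $c^t|G|^{O(1)}$.*

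We prove a weighted version, which takes no extra work and is reused in Section 5. Call $(\overline X,\overline Y)$ a *model* if $\psi$ holds at every vertex. Suppose that a monomial $\mu(Q,a)$ is given for each quantified set $Q$ and each vertex or edge $a$ that $Q$ may contain. These monomials have degree $|G|^{O(1)}$ and use a fixed number of variables, other than $z$. Put

$$F=\sum_{\text{models}}\ \prod_{Q}\ \prod_{a\in Q}\mu(Q,a).$$

**Proposition 7.** *The polynomial $F$ can be computed in time $c^t|G|^{O(1)}$.*

This implies Theorem 6. Take $\mu(Q,a)=x_Q$, with one variable for each quantified set. The coefficients of $F$ then count the models with prescribed cardinalities, and we add up those whose cardinalities satisfy $\phi$.

*Proof of Proposition 7.* We show that $F$ is the value at $z=0$ of a partition function on $G$ with a constant number of spins.

**Removing the nesting.** List the modal subformulas of $\psi$ as $\Diamond^{S_1}\psi_1,\dots,\Diamond^{S_l}\psi_l$, inner ones before outer ones, and introduce new vertex sets $P_1,\dots,P_l$. For a subformula $\chi$, let $\hat\chi$ be $\chi$ with each outermost modal subformula replaced by its $P_i$. Thus $\hat\chi$ is a Boolean combination of atoms. For any $\overline X,\overline Y,\overline P$ and any edge $e$ joining $v$ to $w$, put

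$$d_i(v,e)=[\hat\psi_i\text{ holds at }(w,e)],\qquad n_i(v)=\sum_{e\ni v}d_i(v,e).$$

Consider the conditions

$$v\in P_i\iff n_i(v)\in S_i\qquad\text{for all }v\text{ and }i.\tag{3}$$

Since $\hat\psi_i$ mentions $P_j$ only for $j<i$, they define $P_1,\dots,P_l$ one after another. So for given $\overline X,\overline Y$ they have exactly one solution. By induction on $i$, in this solution $P_i$ is the set of vertices where $\Diamond^{S_i}\psi_i$ holds, and hence $\hat\psi$ agrees with $\psi$.

Let $T_i(v)$ be $S_i$ if $v\in P_i$, and $\mathbb N\setminus S_i$ otherwise, so that (3) reads $n_i(v)\in T_i(v)$. Let $\mu_a$ be the product of $\mu(Q,a)$ over the sets $Q$ in $\overline X,\overline Y$ that contain $a$. Then

$$F=\sum_{\overline X,\overline Y,\overline P}\ \prod_{e\in E}\mu_e\ \prod_{v\in V}\Bigl(\mu_v\,[\hat\psi\text{ holds at }v]\prod_{i=1}^l\,[n_i(v)\in T_i(v)]\Bigr).\tag{4}$$

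**Removing the counting.** Choose $m$ so that all $S_i$ satisfy (2). Let $Z$ be obtained from (4) by the replacement

$$[n_i(v)\in T_i(v)]\quad\longmapsto\quad\sum_{\lambda\in\Lambda}\gamma_{T_i(v)}(\lambda)\,\lambda^{n_i(v)}.$$

By Lemma 4, the right side is a polynomial in $z$ whose constant term is the left side. So $Z$ is a polynomial in $z$, and $Z|_{z=0}=F$.

Multiply out these sums, choosing one $\lambda_{v,i}\in\Lambda$ for each $v$ and $i$. The powers split over the edges:

$$\lambda_{v,i}^{\,n_i(v)}=\prod_{e\ni v}\lambda_{v,i}^{\,d_i(v,e)}.$$

Let the spin $s_v\in D=\{0,1\}^{p+l}\times\Lambda^l$ record which sets in $\overline X,\overline P$ contain $v$, together with $\lambda_{v,1},\dots,\lambda_{v,l}$. Let $\eta_e\in\{0,1\}^q$ record which sets in $\overline Y$ contain $e$. The instance being given, $\mu_v$, $T_i(v)$ and the truth of $\hat\psi$ at $v$ depend only on $s_v$. For $e=uv$, the values $\mu_e$, $d_i(u,e)$ and $d_i(v,e)$ depend only on $s_u$, $s_v$ and $\eta_e$. Each $\eta_e$ thus occurs only in the factor of its own edge, and can be summed there. Therefore $Z$ is the partition function (1) with

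$$a_v(s_v)=\mu_v\,[\hat\psi\text{ holds at }v]\prod_{i=1}^l\gamma_{T_i(v)}(\lambda_{v,i}),\qquad b_e(s_u,s_v)=\sum_{\eta_e}\mu_e\prod_{i=1}^l\lambda_{u,i}^{\,d_i(u,e)}\lambda_{v,i}^{\,d_i(v,e)}.$$

**Running time.** Compute $Z$ by Lemma 2, over the polynomials with coefficients in $\mathbb F[z,z^{-1}]$, and set $z=0$. Each value of $a_v$ or $b_e$ is a sum of constantly many monomials with coefficients $\pm\omega/m^j$, where $\omega^m=1$ and $j\le l$. By Lemma 2, each intermediate value is a sum of $2^{O(|G|)}$ such monomials, with $j=O(|G|)$ and with exponents of polynomially bounded absolute value. The number of variables is fixed, and $\mathbb F$ has fixed dimension over $\mathbb Q$. So after collecting terms these values take polynomially many bits, and each operation is done exactly in polynomial time. The claim follows with $c=|D|=2^p(4m)^l$. ∎

## 5 Adding connectivity requirements

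In the logic ECML+C of [11], the formula $\phi$ may also use $\mathtt{cc}(Q)$ for fixed and quantified sets $Q$. For quantified sets the dependence must be *monotone*: if $\phi$ is true, it stays true when the value of $\mathtt{cc}(Q)$ is lowered.

**Theorem 8** (Pilipczuk [11, Section 5]). *Let $\mathcal K$ be expressible in ECML+C. Given a width-$t$ tree decomposition, $\mathcal K$-Recognition can be solved by a randomized algorithm in time $c^t|G|^{O(1)}$, for some constant $c$. The algorithm always rejects no-instances, and accepts yes-instances with probability at least $1/2$.*

As in [11], we use Cut&Count with markers [5] and the Isolation Lemma. Since cuts and markers can be described in the inner logic, Proposition 7 already counts them.

**Lemma 9** (Isolation Lemma [10]). *Let $\mathcal F$ be a nonempty family of subsets of a finite set $\Omega$. Give the elements of $\Omega$ independent uniform weights from $\{1,\dots,N\}$. With probability at least $1-|\Omega|/N$, exactly one member of $\mathcal F$ has minimum total weight.*

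*Proof of Theorem 8.* Components of fixed sets are counted directly. For a quantified set $Q$, let $\iota_Q$ be the formula $Q$ if $Q$ is a vertex set, and $\Diamond Q$ if it is an edge set. It holds exactly at the vertices of $G[Q]$. For each $Q$, introduce vertex sets $M_Q$ (the *markers*) and $U_Q$, and add to $\psi$ the conjuncts

$$M_Q\Rightarrow(\iota_Q\wedge\neg U_Q),\qquad U_Q\Rightarrow\bigl(\iota_Q\wedge\Box(Q\Rightarrow U_Q)\bigr).$$

They say that $M_Q\subseteq V(G[Q])$ and that $U_Q$ is a union of components of $G[Q]$ containing no vertex of $M_Q$.

Consider triples $(\overline X,\overline Y,\overline M)$ in which $(\overline X,\overline Y)$ is a model of $\psi$ and $M_Q\subseteq V(G[Q])$ for all $Q$. Such a triple has $2^j$ extensions by $\overline U$, where $j$ is the total number of unmarked components. Call it *good* if $j=0$ and $\phi$ holds with $|M_Q|$ in place of $\mathtt{cc}(Q)$. A yes-instance has a good triple, with one marker per component. Conversely, a good triple has $\mathtt{cc}(Q)\le|M_Q|$, so by monotonicity it certifies a yes-instance.

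Let $\Omega$ consist of the pairs $(A,a)$, where $A$ names a set in $\overline X,\overline Y,\overline M$ and $a$ is a possible element of it. Triples are then subsets of $\Omega$. Draw weights $\rho(A,a)$ as in Lemma 9, with $N$ the least power of two that is at least $2|\Omega|$. Apply Proposition 7 to the extended formula, with

$$\mu(A,a)=x_A\,y^{\rho(A,a)},\qquad \mu(U_Q,v)=1.$$

Discard the monomials whose exponents violate $\phi$, reading the exponent of $x_{M_Q}$ as $\mathtt{cc}(Q)$. Accept if some remaining coefficient is odd.

Modulo $2$, what remains is the sum of the monomials of the good triples. If there are none, we reject. Otherwise, with probability at least $1/2$, a unique good triple has minimum weight. Its monomial then has an odd coefficient, and we accept. ∎

## 6 Conclusions and open problems

The reduction in Section 4 does not depend on a decomposition, so other algorithms for spin systems apply to it as well. For example, suppose we are given a rooted forest on $V$ of depth $d$ in which every edge of $G$ joins a vertex to an ancestor. With the spins of the proper ancestors of $v$ fixed, evaluate the subtree of $v$ by summing over $s_v$ the product of $a_v$, the $b_e$ for edges from $v$ to its ancestors, and the values of the subtrees of its children. Each vertex is visited at most $|D|^d$ times. Hence Theorems 6 and 8 also hold with time $c^d|G|^{O(1)}$ and polynomial space. For fixed formulas, this recovers the corresponding treedepth bounds of [1]. It does not give their sharper space bound or their clique constraints.

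The lower bounds in [11, Section 6] are independent of these theorems, and we have not revisited them. We have also not tried to optimize the constant $c$. It would be interesting to know for which formulas a reduction to a spin system attains the best possible base of the exponent.
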